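\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wO}{\widetilde{\Omega}}
\newcommand{\wf}{\widetilde{f}}

\begin{document}

\title{\bf Rellich Estimates\\ in Convex and Nonconvex Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Rellich estimates in Lipschitz domains, at all scales above the period, for vector-valued minimizers of periodic integral functionals with $p$-growth. The integrand need not be smooth. With Neumann conditions the estimate holds for every integrand that controls the full gradient, convex or not. With Dirichlet conditions it holds for convex and nearly convex integrands, including those of linear elasticity, and it fails for some polyconvex ones. For traction problems with quadratic growth in the symmetric gradient it holds with a logarithmic loss. The power of the logarithm is sharp, even for uniformly convex integrands.

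\medskip
\noindent{\it MSC2020:} 35B27, 49N60, 74Q05.

\noindent{\it Keywords:} homogenization; Rellich estimates; nonlinear elasticity; Lipschitz domains.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to find out how far the uniform Rellich estimates of periodic homogenization extend beyond linear systems. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and let $\Omega_r=\{x\in\Omega:\dist(x,\partial\Omega)<r\}$. For linear elasticity with $\e$-periodic measurable coefficients, Shen \cite[Theorems 1.1 and 1.2]{Shen} proved that the energy of a solution in $\Omega_r$ is $O(r)$ for all $r\ge\e$. We show that this does not depend on linearity, on strict convexity, or on a rate of homogenization. For the Neumann problem it does not even depend on convexity.

To state the results, fix $1<p<\infty$ and $m\ge1$. Let $\Pi$ be either the identity on $\R^{m\times d}$ or, with $m=d$, the projection $\Pi\xi=(\xi+\xi^T)/2$. We consider integrands $W(y,\xi)=W(y,\Pi\xi)$, measurable in $y$ and continuous in $\xi$, such that
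\begin{equation}\label{growth}
\kappa_1|\Pi\xi|^p-\mu^p\le W(y,\xi)\le\kappa_2|\Pi\xi|^p+\mu^p,
\end{equation}
where $\kappa_1,\kappa_2>0$ and $\mu\ge0$, and
\begin{equation}\label{periodic}
W(y+z,\xi)=W(y,\xi)\quad\text{for }z\in\Z^d.
\end{equation}
We call $W$ \emph{$\delta$-convex} if there is an integrand $V$, convex in $\xi$ and satisfying (\ref{growth})--(\ref{periodic}), with
\begin{equation}\label{near}
|W(y,\xi)-V(y,\xi)|\le\delta|\Pi\xi|^p+\mu^p .
\end{equation}
Define
\[
J_\e(u)=\int_\Omega\big\{W(x/\e,\nabla u)-F\cdot u\big\}\,dx-\int_{\partial\Omega}g\cdot u\,dS .
\]
In the Dirichlet problem $g=0$, and $u\in W^{1,p}(\Omega;\R^m)$ is admissible if $u=f$ on $\partial\Omega$. In the Neumann problem every $u\in W^{1,p}(\Omega;\R^m)$ is admissible, and we assume that $\int_\Omega F\cdot\phi+\int_{\partial\Omega}g\cdot\phi=0$ for all $\phi$ in $\mathcal R=\{\phi:\Pi\nabla\phi=0\}$. Since a nonconvex problem may have no minimizer, we allow \emph{almost minimizers}. These are the admissible $u_\e$ with
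\[
J_\e(u_\e)\le\inf J_\e+\e\mu^p .
\]
Finally, put
\[
p'=\frac p{p-1},\qquad s=\frac{pd}{d-1},\qquad q=s'=\frac{pd}{pd-d+1}.
\]

\begin{theorem}\label{thm-D}
Let $\Omega$ be a bounded Lipschitz domain. There is $\delta_0>0$ with the following property. Suppose that $W$ satisfies (\ref{growth})--(\ref{periodic}) and is $\delta_0$-convex. Let $u_\e$ be an almost minimizer of the Dirichlet problem with $f\in W^{1,p}(\partial\Omega)$ and $F\in L^{p'}(\Omega)$. Then, for $\e\le r<\diam(\Omega)$,
\begin{equation}\label{est-D}
\Big\{\frac1r\int_{\Omega_r}|\nabla u_\e|^p\Big\}^{1/p}
\le C\Big\{\mu+\|F\|_{L^{p'}(\Omega)}^{\frac1{p-1}}+\|f\|_{W^{1,p}(\partial\Omega)}\Big\}.
\end{equation}
If $W$ is convex in $\xi$ and $u_\e$ is a minimizer, then $L^{p'}(\Omega)$ may be replaced by $L^q(\Omega)$. The constants $\delta_0$ and $C$ depend only on $d,m,p,\kappa_1,\kappa_2$, and the diameter and Lipschitz character of $\Omega$.
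\end{theorem}

\begin{theorem}\label{thm-N}
Let $\Omega$ be a bounded Lipschitz domain and let $\Pi$ be the identity. Suppose only that $W$ satisfies (\ref{growth})--(\ref{periodic}). Let $u_\e$ be an almost minimizer of the Neumann problem with $g\in L^{p'}(\partial\Omega)$ and $F\in L^{p'}(\Omega)$. Then, for $\e\le r<\diam(\Omega)$,
\begin{equation}\label{est-N}
\Big\{\frac1r\int_{\Omega_r}|\nabla u_\e|^p\Big\}^{1/p}
\le C\Big\{\mu+\|F\|_{L^{p'}(\Omega)}^{\frac1{p-1}}+\|g\|_{L^{p'}(\partial\Omega)}^{\frac1{p-1}}\Big\},
\end{equation}
with $C$ as in Theorem \ref{thm-D}. If $W$ is convex in $\xi$ and $u_\e$ is a minimizer, then $L^{p'}(\Omega)$ may be replaced by $L^q(\Omega)$.
\end{theorem}

For $p=2$ we have $q=\frac{2d}{d+1}$. Thus \cite[Theorem 1.1]{Shen} is the case $W=\frac12A(y)\xi\cdot\xi$, $\mu=0$, of Theorem \ref{thm-D}. The exponent $q$ is the one for which the estimates are scale invariant. Both theorems cover periodic $p$-Laplace systems, and convex integrands that are neither differentiable nor strictly convex. They also cover the model energy $a(y)\dist^p(\xi,SO(d))$ of finite elasticity, where $a$ is periodic and bounded between positive constants, and the multiwell energies obtained by replacing $SO(d)$ by a bounded set. These are $\delta$-convex for every $\delta>0$, with $\mu$ depending on $\delta$.

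The remaining case is the traction problem, that is, the Neumann problem with the symmetric gradient. Write $L_r=\log(2+1/r)$.

\begin{theorem}\label{thm-T}
Let $\Omega$ be a bounded Lipschitz domain, $p=2$, and $\Pi\xi=(\xi+\xi^T)/2$. Suppose that $W$ satisfies (\ref{growth})--(\ref{periodic}). Let $u_\e$ be an almost minimizer of the Neumann problem, orthogonal to $\mathcal R$ in $L^2(\Omega)$. Then, for $\e\le r<\diam(\Omega)$,
\begin{equation}\label{est-T}
\Big\{\frac1r\int_{\Omega_r}|\nabla u_\e|^2\Big\}^{1/2}
\le CL_r^{1/2}\big\{\mu+\|F\|_{L^2(\Omega)}\big\}+CL_r\|g\|_{L^2(\partial\Omega)},
\end{equation}
with $C$ as in Theorem \ref{thm-D}.
\end{theorem}

For \emph{linear} elasticity there is no logarithm \cite[Theorem 1.2]{Shen}, and Theorem \ref{thm-T} does not contain that result. It is natural to ask whether the logarithm in (\ref{est-T}) and the convexity hypothesis in Theorem \ref{thm-D} can be removed. Neither can. In the next theorem $d=p=2$, $\mu=0$, $F=0$, and $W$ does not depend on $y$, so the examples apply to every $\e$.

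\begin{theorem}\label{thm-E}
{\rm(a)} Let $0<\alpha<1$. There are a polyconvex $W$ on $\R^{4\times2}$ with $\kappa_1|\xi|^2\le W(\xi)\le|\xi|^2$, and a minimizer $u$ of the Dirichlet problem in an annulus with smooth boundary data, such that $\int_{\Omega_r}|\nabla u|^2\ge cr^\alpha$ for small $r$.

{\rm(b)} There are a uniformly convex $C^{1,1}$ function $W$ of the symmetric gradient, positively homogeneous of degree two, and a Lipschitz sector $\Omega$ with the following properties. For some bounded $g$, the minimizer of the traction problem satisfies $\frac1r\int_{\Omega_r}|\nabla u|^2\ge cL_r$ for small $r$. Moreover, for each small $r$ there is $g$ with $\|g\|_{L^2(\partial\Omega)}\le1$ whose minimizer $u\perp\mathcal R$ satisfies
\[
\Big\{\frac1r\int_{\Omega_r}|\nabla u|^2\Big\}^{1/2}\ge\frac{cL_r}{\log L_r}.
\]
\end{theorem}

So the factor $L_r$ in (\ref{est-T}) cannot be replaced by a smaller power of $L_r$. We do not close the remaining gap of $\log L_r$.

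Uniform Rellich estimates were first proved by Kenig and Shen \cite{KS1,KS2} for linear symmetric equations and systems, by means of the difference over one period. The proof in \cite{Shen} uses convergence rates instead. Later work treats the Neumann problem of linear elasticity with H\"older continuous coefficients \cite{GSS} and almost-periodic coefficients \cite{Zhuge}. For linear scalar equations with measurable coefficients, Shen and Zhuge \cite{SZ} recently obtained large-scale nontangential maximal function estimates, which we do not consider here. We know of no earlier uniform Rellich estimate for nonlinear oscillating problems in Lipschitz domains. There the boundary layer has been handled by Meyers' estimate, which gives only a small power of $r$; see for instance \cite{WXZ}.

Our approach is to compare $u_\e$ with its translates by periods of length about $r$. For uniformly convex functionals without oscillation, local translations in Lipschitz domains go back to Savar\'e \cite{Savare}, and the use of periods comes from \cite{KS1}. We join the translate to $u_\e$ across a shell of width $r$ chosen by De Giorgi's slicing argument. This costs $O(r)$ for any $W$. (Cutting and pasting is also used in \cite{ACO} to prove equidistribution of energy.) In the Neumann problem an outward translation discards the boundary layer, and this gives the estimate. In the Dirichlet problem an inward translation shows that $u_\e$, extended by its boundary data, is almost minimal \emph{across} $\partial\Omega$. We then apply an interior inequality for convex integrands whose errors are summable over all scales (Lemma \ref{lem-sum}). The same inequality leads to the exponent $q$.

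Section 2 collects notation and elementary lemmas, and Section 3 treats convex integrands. Theorem \ref{thm-D} is proved in Section 4, Theorems \ref{thm-N} and \ref{thm-T} in Section 5, and Theorem \ref{thm-E} in Section 6. In Sections 2--5 the constants $C,c>0$ depend only on the quantities listed in Theorem \ref{thm-D}. We write $u=u_\e$, $W_\e(\xi)=W(x/\e,\xi)$, $V_\e(\xi)=V(x/\e,\xi)$, and
\[
a_w=1+|\Pi\nabla w|^p,\qquad \E(r)=\frac1r\int_{\Omega_r}a_u,\qquad
\wO_r=\{x\in\R^d:\dist(x,\partial\Omega)<r\}.
\]

\section{Preliminaries}

The hypotheses are preserved if $u,f,\mu$ are divided by $\lambda>0$, the data $F,g$ are divided by $\lambda^{p-1}$, and $W$ is replaced by $\lambda^{-p}W(y,\lambda\xi)$, and likewise $V$. We may therefore assume that $\mu=1$ and that the norms of the data in the estimate to be proved are at most one. In all cases $\|F\|_{L^q}\le C$, since $q<p'$. We also add $1$ to $W$ and $V$, so that both lie between $\kappa_1|\Pi\xi|^p$ and $\kappa_2|\Pi\xi|^p+2$.

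We use Korn's inequality on Lipschitz domains,
\[
\inf_{\phi\in\mathcal R}\|\nabla(w-\phi)\|_{L^p}\le C\|\Pi\nabla w\|_{L^p}.
\]
One may take $\phi=0$ if $w$ has zero trace, or if $w$ vanishes on a ball of size comparable to that of the domain. In the Neumann problem we take $u\perp\mathcal R$. Comparison with $0$, or with an extension of $f$, gives
\begin{equation}\label{energy}
\|u\|_{W^{1,p}(\Omega)}\le C .
\end{equation}
Hence it is enough to consider $\e\le r\le r_*$, where $r_*$ is a small constant.

Suppose that $V$ is convex and $v$ minimizes $\int(V_\e(\nabla v)-F\cdot v)$ for its own boundary values. By the chain rule for subdifferentials of continuous convex functionals \cite[Chapter I]{ET}, there is a \emph{stress} $\sigma\in L^{p'}$ with
\[
\sigma(x)\in\partial_\xi V(x/\e,\nabla v(x))\ \text{ a.e.},\qquad-\dv\sigma=F .
\]
If $F=0$ we call $v$ a \emph{$V$-minimizer}. The next lemma is our substitute for strict convexity.

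\begin{lemma}\label{lem-gap}
Let $V=V(y,\cdot)$ be convex, let $\sigma\in\partial V(\xi)$, and put $D=V(\zeta)-V(\xi)-\sigma\cdot(\zeta-\xi)\ge0$. Then $|\sigma|\le C(1+|\Pi\xi|)^{p-1}$, and for some $C_0\ge1$,
\[
1+|\Pi\zeta|^p\le C_0\big(1+|\Pi\xi|^p+D\big),\qquad
1+|\Pi\xi|^p\le C_0\big(1+|\Pi\zeta|^p+D\big).
\]
\end{lemma}

\begin{proof}
We have $\sigma=\Pi\sigma$. The bound on $\sigma$ follows from convexity and the growth condition, and Young's inequality then gives the first estimate. Next,
\[
\sigma\cdot\xi-V(\xi)=\sup_{\xi'}\{\sigma\cdot\xi'-V(\xi')\}\ge c|\sigma|^{p'}-2 .
\]
Thus $D\ge c|\sigma|^{p'}-|\sigma||\Pi\zeta|-2$, so that $|\sigma|^{p'}\le C(1+|\Pi\zeta|^p+D)$. Finally, $|\sigma||\Pi\xi|\ge V(\xi)-V(0)\ge\kappa_1|\Pi\xi|^p-2$, so that $|\Pi\xi|^p\le C(1+|\sigma|^{p'})$.
\end{proof}

\begin{lemma}\label{lem-rep}
Let $Q$ be a cube, $U\in W^{1,p}(Q)$, and $v$ a $V$-minimizer in $Q$ with $v=U$ on $\partial Q$. Then
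\begin{equation}\label{rep-1}
\int_Q\big(a_v+|\nabla(v-U)|^p\big)\le C\int_Qa_U .
\end{equation}
Moreover, there is a function $D\ge0$ with $\int_QD=\int_Q\{V_\e(\nabla U)-V_\e(\nabla v)\}$ and
\begin{equation}\label{rep-2}
a_U\le C_0(a_v+D),\qquad a_v\le C_0(a_U+D).
\end{equation}
\end{lemma}

\begin{proof}
Minimality and Korn's inequality give (\ref{rep-1}). Let $\sigma$ be a stress of $v$ and put $D=V_\e(\nabla U)-V_\e(\nabla v)-\sigma\cdot\nabla(U-v)$. The last term has integral zero, and Lemma \ref{lem-gap} gives (\ref{rep-2}).
\end{proof}

A \emph{cell} is a cube $\e(z+[0,1)^d)$ with $z\in\Z^d$. Let $\overline w$ be the function that equals, on each cell, the mean of $w$ over that cell, and define
\[
\|w\|_{s,p}=\big\|\big(\,\overline{|w|^p}\,\big)^{1/p}\big\|_{L^s(\R^d)} .
\]
Jensen's inequality and the inclusion $\ell^p\subset\ell^s$ give
\begin{equation}\label{mixed}
\|w\|_{s,p}\le\|w\|_{L^s},\qquad\|w\|_{s,p}\le\e^{-1/p}\|w\|_{L^p}.
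\end{equation}
We also have
\begin{equation}\label{transl}
\|w(\cdot+h)-w\|_{L^s(\R^d)}\le C|h|\,\|\nabla w\|_{s,p}\quad\text{for }h\in\e\Z^d .
\end{equation}
For $|h|=\e$ this follows from the Sobolev--Poincar\'e inequality on pairs of adjacent cells, and the general case follows by the triangle inequality.

\begin{lemma}\label{lem-ext}
{\rm(a)} Each $f\in W^{1,p}(\partial\Omega)$ has an extension $\wf$, supported in a fixed ball, with
\[
\|\wf\|_{W^{1,s}(\R^d)}+\sup_{r>0}r^{-1/p}\|\nabla\wf\|_{L^p(\wO_r)}\le C\|f\|_{W^{1,p}(\partial\Omega)} .
\]
{\rm(b)} Let $\Omega'=\Omega\setminus\Omega_\e$ and suppose that $\|u\|_{W^{1,p}(\Omega)}+\e^{-1/p}\|\nabla u\|_{L^p(\Omega_\e)}\le1$. Then there is a compactly supported $w\in W^{1,p}(\R^d)$ with $w=u$ in $\Omega'$ and
\[
\|\nabla w\|_{L^p(\R^d)}+\|1_{\R^d\setminus\Omega'}\nabla w\|_{s,p}\le C .
\]
\end{lemma}

\begin{proof}
(a) By a partition of unity and a flattening of the boundary, we may assume that $f$ is compactly supported in $\R^{d-1}$ and has norm one. Let $\wf(x',t)$ be the mollification of $f$ at scale $|t|$, multiplied by a fixed cut-off in $t$ with small support. If $M$ is the maximal function of $|f|+|\nabla f|$, then
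\[
|\wf|+|\nabla\wf|\le C\min\big\{M(x'),\,|t|^{-(d-1)/p}\big\}.
\]
The first bound gives the estimate on $\wO_r$. The integral in $t$ of the $s$-th power of the minimum is at most $CM(x')^p$, which gives the $W^{1,s}$ estimate.

(b) Split $u$ by the same partition of unity. By Fubini's theorem, each boundary piece has a trace with $W^{1,p}$ norm at most $C$ on some level $t=t_0\in(0,\e)$. Keep the piece for $t>t_0$, and for $t<t_0$ replace it by the extension of this trace constructed in (a). Let $w$ be the sum of all the pieces. Outside $\Omega'$, $|\nabla w|$ is bounded by $C1_{\Omega_\e}(|u|+|\nabla u|)$ plus a function with $L^s$ norm at most $C$. Now use (\ref{mixed}) and $\|u\|_{L^s(\Omega)}\le C$.
\end{proof}

We end this section with the translations used in Sections 4 and 5. In the Dirichlet problem, let $U=u$ in $\Omega$ and $U=\wf$ outside $\Omega$. In the Neumann problem, let $U$ be the usual extension of $u$ by a partition of unity and reflection. In both cases $\|\nabla U\|_{L^p(\R^d)}\le C$ and $\|\nabla U\|_{s,p}\le C(1+\|1_\Omega\nabla u\|_{s,p})$. Hence
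\begin{equation}\label{Lambda}
\int_\Omega|F|\,|U(\cdot+h)-U|\le C\Lambda|h|\quad\text{for }h\in\e\Z^d,
\end{equation}
where, using (\ref{transl}) in the second case,
\begin{equation}\label{Lambda-2}
\Lambda=\begin{cases}1&\text{if }\|F\|_{L^{p'}}\le1,\\
1+\|1_\Omega\nabla u\|_{s,p}&\text{if only }\|F\|_{L^q}\le1\text{ is assumed}.\end{cases}
\end{equation}

Cover $\wO_{r_*}$ by finitely many balls $B(z,r_0)$, with $z\in\partial\Omega$ and $r_*\ll r_0$, such that in $B(z,10r_0)$, after a rotation, $\Omega=\{\varrho>0\}$. Here $\varrho(x)=x_d-\psi(x')$ is $L$-Lipschitz and $L\ge1$. Fix such a chart and $r\in[\e,r_*]$. Choose a period $h$ within distance $\sqrt d\,\e$ of $L(\sqrt d+3)re_d$. Then $r\le|h|\le Cr$, and $\varrho(x+th)\ge\varrho(x)+3Lrt$ for $t\ge0$. Consequently,
\begin{equation}\label{shift}
x\in B(z,6r_0),\ \ \dist(x,\Omega)\le r\quad\Longrightarrow\quad x+h\in\Omega\setminus\Omega_r .
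\end{equation}
By averaging, there is $\rho\in(3r_0,4r_0)$ with
\begin{equation}\label{shell}
\int_{\{||x-z|-\rho|<2|h|\}}\big(1+|\nabla U|^p\big)\le Cr .
\end{equation}
Put $B=B(z,\rho)$ and
\[
\eta=\big(1-\dist(\cdot,B)/r\big)_+,\qquad\vartheta_r=\big(1-\dist(\cdot,\R^d\setminus\Omega)/r\big)_+ .
\]
Since $|\nabla\eta|\le1/r$ and $|h|\le Cr$, it follows from (\ref{shell}) that
\begin{equation}\label{glue}
\int_{\{0<\eta<1\}}\Big(1+\big|\nabla\big[U+\eta\,(U(\cdot\pm h)-U)\big]\big|^p\Big)\le Cr .
\end{equation}

\section{Estimates for convex integrands}

In this section $V$ is convex. Put $\mathbb D=\{2^j\e:j\ge0\}$ and $\beta=s/p=d/(d-1)$. The first lemma says that the energy density of a $V$-minimizer is rarely much larger than its translates.

\begin{lemma}\label{lem-sum}
Let $Q$ be a cube of side $\ell$ and $v$ a $V$-minimizer in $\frac32Q$. For $t\in\mathbb D$ with $t\le\ell/10$, let $G_t(x)$ be the mean of $\big(a_v(x)-C_0a_v(x+h)\big)_+$ over all $h\in\e\Z^d$ with $|h|\le t$. Then
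\[
\sum_{t\in\mathbb D,\ t\le\ell/10}\frac1t\int_QG_t\le\frac C\ell\int_{\frac32Q}a_v .
\]
\end{lemma}

\begin{proof}
Assume that $\ell\ge10\e$. Let $I=\int_{\frac32Q}a_v$ and let $\sigma$ be a stress of $v$, so that $\|\sigma\|_{L^{p'}}^{p'}\le CI$. After subtracting an element of $\mathcal R$, we may extend $v$ to $\R^d$ with $\|\nabla v\|^p_{L^p(\R^d)}\le CI$.

Write $\Delta_hw=w(\cdot+h)-w$. For $h\in\e\Z^d$, periodicity gives $\sigma(x+h)\in\partial_\xi V(x/\e,\nabla v(x+h))$. Hence $\Delta_h\sigma\cdot\Delta_h\nabla v$ is the sum of two quantities $D$ as in Lemma \ref{lem-gap}, and
\[
\big(a_v(x)-C_0a_v(x+h)\big)_+\le C_0\,\Delta_h\sigma\cdot\Delta_h\nabla v .
\]
Take $0\le\chi\in C_0^\infty(\frac65Q)$ with $\chi=1$ on $Q$ and $|\nabla^k\chi|\le C\ell^{-k}$ for $k\le2$. Summing first over $t\ge|h|$, we see that it suffices to prove
\begin{equation}\label{sum-1}
\sum_{0<|h|\le\ell/10}\frac{\e^d}{|h|^{d+1}}\int\chi\,\Delta_h\sigma\cdot\Delta_h\nabla v\le\frac{CI}\ell .
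\end{equation}
Let $S_yv=2v-v(\cdot+y)-v(\cdot-y)$. Since $\dv\sigma=0$,
\begin{align*}
\int\chi\,\Delta_h\sigma\cdot\Delta_h\nabla v
&=-\int\sigma\cdot\Delta_{-h}(\Delta_hv\otimes\nabla\chi)\\
&=-\int\sigma\cdot(S_hv\otimes\nabla\chi)+O(|h|^2\ell^{-2}I).
\end{align*}
The error terms contribute $O(I/\ell)$ to (\ref{sum-1}). It remains to show that
\begin{equation}\label{sum-2}
\Big\|\sum_{0<|h|\le\ell/10}\frac{\e^d}{|h|^{d+1}}S_hv\Big\|_{L^p}\le C\|\nabla v\|_{L^p}.
\end{equation}

We have $S_0v=0$ and $\|S_yv-S_hv\|_{L^p}\le2|y-h|\|\nabla v\|_{L^p}$. Also $\sum_{h\ne0}(\e/|h|)^{d+1}\le C$. So the sum in (\ref{sum-2}) differs from $\int_{\e<|y|<\ell/10}|y|^{-d-1}S_yv\,dy$ by at most $C\|\nabla v\|_{L^p}$ in $L^p$. For a unit vector $\omega$, integration by parts gives
\[
\int_\e^{\ell/10}S_{t\omega}v\,\frac{dt}{t^2}
=\Big[-\frac{S_{t\omega}v}t\Big]_\e^{\ell/10}+\int_{\e<|t|<\ell/10}\partial_\omega v(\cdot-t\omega)\,\frac{dt}t .
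\]
The last term is a truncated Hilbert transform in the direction $\omega$. Thus the right side has $L^p$ norm at most $C\|\nabla v\|_{L^p}$. Integration in $\omega$ proves (\ref{sum-2}).
\end{proof}

The sum in Lemma \ref{lem-sum} resembles the nonlocal functionals for which Nguyen \cite{Nguyen} proved Sobolev inequalities. The next lemma is an inequality of that kind.

\begin{lemma}\label{lem-RH}
There is $\beta_1>\beta$ with the following property. If a cube $Q_0$ is a union of cells and $v$ is a $V$-minimizer in $3Q_0$, then
\[
\Big(\fint_{Q_0}\overline{a_v}^{\,\beta_1}\Big)^{1/\beta_1}\le C\fint_{3Q_0}a_v .
\]
\end{lemma}

\begin{proof}
Write $a=\overline{a_v}$. We claim that for each $\theta>0$ and each cube $Q$ with $2Q\subset3Q_0$,
\begin{equation}\label{RH}
\fint_Qa^\beta\le\theta\fint_{2Q}a^\beta+C_\theta\Big(\fint_{2Q}a\Big)^\beta .
\end{equation}
If the side of $Q$ is less than $10\e$, every cell that meets $Q$ fills a fixed fraction of $2Q$, and (\ref{RH}) is clear. Otherwise we rescale so that $Q$ has side one, and put $X=\|a\|_{L^\beta(2Q)}$.

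Let $t\in\mathbb D$ with $t\le1/10$. By definition, $a_v-G_t$ is at most $C_0$ times the mean of $a_v(\cdot+h)$ over the periods $|h|\le t$. Averaging over cells and using H\"older's inequality, we obtain
\[
a\le C_1t^{1-d}X+\overline{G_t}\quad\text{in }Q,
\]
with $C_1\ge1$. Put $\lambda_t=2C_1t^{1-d}X$. Then $a\le2\overline{G_t}$ wherever $a>\lambda_t$. Also $a\le\lambda_\e$ in $Q$, because $a$ is constant on cells. Split $Q$ according to the levels $\lambda_t$, and note that $\lambda_t^{\beta-1}=Ct^{-1}X^{\beta-1}$. This gives
\[
\int_Qa^\beta\le CX^{\beta-1}\Big\{\int_Qa+\sum_t\frac1t\int_{\frac65Q}G_t\Big\}\le CX^{\beta-1}\int_{2Q}a,
\]
by Lemma \ref{lem-sum} applied to $\frac65Q$. Young's inequality now yields (\ref{RH}).

Gehring's lemma, in the form of \cite[Chapter V, Proposition 1.1]{Giaquinta}, states that (\ref{RH}), with $\theta$ small depending on $d$ and $\beta$, implies $(\fint_Qa^{\beta_1})^{1/\beta_1}\le C(\fint_{2Q}a^\beta)^{1/\beta}$ for some $\beta_1>\beta$ and all such $Q$. In a family of inequalities of this type the exponent on the right may be lowered to $1$ \cite[Theorem 2]{IN}.
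\end{proof}

We can now control the quantity $\Lambda$ in (\ref{Lambda-2}) by the energy in the boundary layer. The proof follows the real-variable method of \cite{CP,Shen05}.

\begin{theorem}\label{thm-CZ}
Suppose that $u$ minimizes $\int_\Omega(V_\e(\nabla u)-F\cdot u)$ for its own boundary values, where $\|F\|_{L^q(\Omega)}\le1$. Then
\[
\|1_\Omega\nabla u\|_{s,p}\le C\big\{1+\|u\|_{W^{1,p}(\Omega)}+\e^{-1/p}\|\nabla u\|_{L^p(\Omega_\e)}\big\}.
\]
\end{theorem}

\begin{proof}
Divide $u$ by the expression in braces, as at the start of Section 2. Then Lemma \ref{lem-ext}(b) applies and gives a function $w$. By (\ref{mixed}) it suffices to show that $\|\nabla w\|_{s,p}\le C$.

\emph{Step 1.} Let $\sigma$ be a stress of $u$, and let $k=\frac{pd}{p+d-1}$, so that $1<k<\min(p,d)$. For compactly supported $\varphi\in W^{1,p}(\R^d)$, the Sobolev inequality and the trace inequality on Lipschitz graphs give
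\[
\|\varphi\|_{L^s}+\e^{-1/p}\|\varphi\|_{L^p(\Omega_\e)}\le C\|\nabla\varphi\|_{L^k}.
\]
Since $\|\sigma\|_{L^{p'}(\Omega_\e)}\le C\e^{1/p'}$, the functional
\[
\int_\Omega(1-\vartheta_\e)\sigma\cdot\nabla\varphi
=\int_\Omega(1-\vartheta_\e)F\cdot\varphi+\int_\Omega\sigma\cdot(\varphi\otimes\nabla\vartheta_\e)
\]
is bounded by $C\|\nabla\varphi\|_{L^k}$. By the Hahn--Banach theorem it equals $\int G\cdot\nabla\varphi$, where $\|G\|_{L^{k'}}\le C$ and $k'=s/(p-1)$. Put
\[
H=1_{\R^d\setminus\Omega'}|\nabla w|+1_{\Omega_\e}|\nabla u|+|G|^{1/(p-1)} .
\]
Then $\|H\|_{s,p}\le C$ by (\ref{mixed}). We use the subgradient $\sigma$ in $\Omega'$, and the bound on subgradients in Lemma \ref{lem-gap} elsewhere, to obtain
\begin{equation}\label{CZ-1}
\int\big\{V_\e(\nabla w)-V_\e(\nabla w+\nabla\varphi)\big\}\le C\int(1+H)^{p-1}|\nabla\varphi| .
\end{equation}

\emph{Step 2.} Let $a=\overline{|\Pi\nabla w|^p}$, $b=\overline{H^p}$ and $0<\theta<1$. Suppose that a cube $Q$ is a union of cells, and let $v$ and $D$ be given by Lemma \ref{lem-rep} for $w$ in $3Q$. By (\ref{CZ-1}) with $\varphi=v-w$, (\ref{rep-1}) and Young's inequality,
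\begin{equation}\label{CZ-2}
\int_{3Q}D\le\theta\int_{3Q}(a+Nb+N),
\end{equation}
where $N=N(\theta)\ge1$. Moreover, $a\le C_0(\overline{a_v}+\overline D)$ in $Q$.

Let $\Phi$ be the Hardy--Littlewood maximal function of $a+Nb$. Let $\lambda\ge N$ and let $K$ be large. Decompose $\{\Phi>\lambda\}$ into Whitney cubes from the dyadic grid that contains the cells. Each of these cubes satisfies $\fint_{3Q}(a+Nb)\le C\lambda$. If $Q$ is smaller than a cell, then $a\le C\lambda\le K\lambda$ in $Q$. Otherwise (\ref{CZ-2}), (\ref{rep-1}) and Lemma \ref{lem-RH} give
\[
\int_{Q\cap\{a>K\lambda\}}a\le C\int_QD+C(K\lambda)^{1-\beta_1}\int_Q\overline{a_v}^{\,\beta_1}
\le C(\theta+K^{1-\beta_1})\lambda|Q| .
\]
Sum over $Q$, multiply by $\lambda^{\beta-2}$, and integrate over $\lambda>N$. By the maximal theorem,
\[
K^{1-\beta}\int a^\beta\le N^{\beta-1}\int a+C(\theta+K^{1-\beta_1})\int(a+Nb)^\beta .
\]
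The function $a$ is bounded and has compact support. Choosing first $K$ large and then $\theta$ small, we get $\int a^\beta\le C\int(a+b^\beta)\le C$. That is, $\|\Pi\nabla w\|_{s,p}\le C$.

\emph{Step 3.} Let $w_1$ be a mollification of $w$ at scale $\e$. Korn's inequality in $L^s(\R^d)$ gives $\|\nabla w_1\|_{L^s}\le C\|\Pi\nabla w_1\|_{L^s}\le C\|\Pi\nabla w\|_{s,p}$. The function $\nabla(w-w_1)$ does not change when an element of $\mathcal R$ is added to $w$. Hence $\|\nabla(w-w_1)\|_{L^p(Q)}\le C\|\Pi\nabla w\|_{L^p(3Q)}$ for each cell $Q$. It follows that $\|\nabla w\|_{s,p}\le C$.
\end{proof}

\section{Proof of Theorem \ref{thm-D}}

In this section $u$ is an almost minimizer of the Dirichlet problem and $U$ is its extension by $\wf$. We first allow perturbations that cross $\partial\Omega$. This step uses no convexity.

\begin{lemma}\label{lem-across}
Let $\e\le r\le r_*$. If $\varphi\in W^{1,p}(\R^d)$ is supported in $\wO_r\cap B(z,2r_0)$ for one of the charts, then
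\[
\int\big\{W_\e(\nabla U)-W_\e(\nabla U+\nabla\varphi)\big\}\le C\Lambda r+C\|\varphi\|_{L^s}.
\]
\end{lemma}

\begin{proof}
Let $h$, $B$ and $\eta$ be as in Section 2, and write $w_h=w(\cdot-h)$. Define
\[
v=u+\eta\,(U_h-U)-\eta\,\vartheta_r(\wf_h-\wf)\quad\text{in }\Omega .
\]
By (\ref{shift}), $U_h=\wf_h$ in $\Omega_r\cap\{\eta>0\}$. Hence $v=f$ on $\partial\Omega$. By Lemma \ref{lem-ext}(a), the gradient of the last term has $L^p(\Omega)$ norm at most $Cr^{1/p}$. It follows that the energy of $v$ is at most $Cr$ in $B\cap\Omega_r$, and by (\ref{glue}) also in $\Omega\cap\{0<\eta<1\}$.

In $O=B\cap(\Omega\setminus\Omega_r)$ we have $v=U_h$. By periodicity, $W\ge0$, (\ref{shell}) and Lemma \ref{lem-ext}(a),
\[
\int_OW_\e(\nabla v)=\int_{O-h}W_\e(\nabla U)\le\int_{B\cap\Omega}W_\e(\nabla u)+Cr .
\]
Elsewhere $v=u$. Also $\int_\Omega|F||v-u|\le C\Lambda r$, by (\ref{Lambda}) and $\|\nabla\wf\|_{L^s}\le C$. Thus $J_\e(v)\le J_\e(u)+C\Lambda r$.

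By (\ref{shift}), $\varphi_h$ is supported in $O$, so $v+\varphi_h$ is admissible. Using periodicity again,
\[
J_\e(u)-\e\le J_\e(v+\varphi_h)\le J_\e(v)+\int\big\{W_\e(\nabla U+\nabla\varphi)-W_\e(\nabla U)\big\}+C\|\varphi\|_{L^s}.
\]
Since $\e\le r$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-decay}
There are $\delta_0,c_1>0$ and $C_2\ge1$ with the following property. If $W$ is $\delta_0$-convex and $C_2\e\le r\le r_*$, then for some $r'\in[c_1r,r/2]$,
\[
\E(r')\le\tfrac12\E(r)+C\Lambda .
\]
\end{lemma}

\begin{proof}
Let $\ell=r/\sqrt d$. Let $Q_i$ be the cubes of side $\ell$ centered at the points of a maximal $\ell/4$-separated subset of $\partial\Omega$. They cover $\Omega_{\ell/4}$, and the cubes $Q_i^*=\frac32Q_i$ lie in $\wO_r$. We split the $Q_i^*$ into a bounded number of families, each consisting of disjoint cubes in a single ball $B(z,2r_0)$. Let $v_i$ and $D_i$ be given by Lemma \ref{lem-rep} for $U$ in $Q_i^*$, with $V$ as in (\ref{near}). Since $\E(r)\ge c$, Lemma \ref{lem-ext}(a) and (\ref{rep-1}) give
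\begin{equation}\label{dec-1}
\sum_i\int_{Q_i^*}\big(a_U+a_{v_i}+|\nabla(v_i-U)|^p\big)\le Cr\E(r).
\end{equation}
For each family we apply Lemma \ref{lem-across} to $\varphi=\sum(v_i-U)1_{Q_i^*}$. By the Sobolev inequality on each cube, $\|\varphi\|_{L^s}\le Cr^{1-1/p}\|\nabla\varphi\|_{L^p}\le Cr\E(r)^{1/p}$. Passing from $W$ to $V$ by (\ref{near}) and (\ref{dec-1}), we obtain
\begin{equation}\label{dec-2}
\sum_i\int_{Q_i^*}D_i\le Cr\big\{\Lambda+\delta_0\E(r)+\E(r)^{1/p}\big\}.
\end{equation}

Let $t\in\mathbb D$ with $C\e\le t\le\ell/10$, and put $t'=t/(4L)$. In the chart that contains $Q_i^*$, consider the periods $h$ with $|h+\frac t2e_d|\le t'$. They form at least a fixed fraction of all periods with $|h|\le t$. For such $h$ and $x\in Q_i\cap\Omega_{t'}$ we have $\varrho(x+h)\le\varrho(x)-t/4<0$. Hence $x+h\in(Q_i^*\cap\wO_{2t})\setminus\overline\Omega$, where $U=\wf$. Using both inequalities in (\ref{rep-2}), we find
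\[
a_u(x)\le C\Big\{a_{\wf}(x+h)+D_i(x)+D_i(x+h)+\big(a_{v_i}(x)-C_0a_{v_i}(x+h)\big)_+\Big\}.
\]
Average over these $h$, integrate in $x$, and sum over $i$. If $G_{i,t}$ denotes the function of Lemma \ref{lem-sum} for $v_i$, the result is
\[
\E(t')\le C+\frac Ct\sum_i\int_{Q_i^*}D_i+\frac Ct\sum_i\int_{Q_i}G_{i,t}.
\]

We sum this over the $N$ largest $t\in\mathbb D$ with $t\le\ell/10$. This is allowed if $r\ge C_2\e$ with $C_2=C2^N$. By Lemma \ref{lem-sum}, (\ref{dec-1}) and (\ref{dec-2}),
\[
\sum_t\E(t')\le C_3\Big\{N+\E(r)+2^N\big(\Lambda+\delta_0\E(r)+\E(r)^{1/p}\big)\Big\},
\]
where $C_3$ does not depend on $N$. Fix $N\ge6C_3$ and $\delta_0=2^{-N}$. By Young's inequality the right side is at most $3C_3\E(r)+C\Lambda$. The smallest of the $N$ terms on the left gives the required $r'$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-D}]
By (\ref{energy}), $\E(r_*)\le C$. Iterating Lemma \ref{lem-decay} gives a decreasing sequence of radii at which $\E\le C\Lambda$. The sequence starts at $r_*$, ends below $C_2\e$, and has consecutive ratios at least $c_1$. Since $r\E(r)$ is nondecreasing, $\E(r)\le C\Lambda$ for all $r\ge\e$.

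Let $r\le r_*$. Each ball $B(x,2r)$ with $x\in\partial\Omega$ contains a ball of radius $cr$ on which $U-\wf=0$. Korn's inequality for $U-\wf$ on the balls $B(x,2r)$, together with Lemma \ref{lem-ext}(a), gives
\begin{equation}\label{final}
\frac1r\int_{\Omega_r}|\nabla u|^p\le C+C\E(2r)\le C\Lambda\quad\text{for }\e\le r\le r_* .
\end{equation}
If $\|F\|_{L^{p'}}\le1$, then $\Lambda=1$ and (\ref{est-D}) is proved.

Suppose now that $W$ is convex, $u$ is a minimizer, and $\|F\|_{L^q}\le1$. Then $\Lambda$ is finite by (\ref{mixed}). Theorem \ref{thm-CZ} and (\ref{final}) with $r=\e$ give $\Lambda\le C\Lambda^{1/p}$. Hence $\Lambda\le C$, which proves the second assertion.
\end{proof}

\section{Proof of Theorems \ref{thm-N} and \ref{thm-T}}

In this section $u$ is an almost minimizer of the Neumann problem. The first lemma holds for either choice of $\Pi$ and uses no convexity.

\begin{lemma}\label{lem-N}
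For $r\ge\e$,
\[
\E(r)\le C\Lambda+C\|g\|_{L^{p'}(\partial\Omega)}\Big\{\frac1r\int_{\Omega_{Cr}}|\nabla u|^p\Big\}^{1/p}.
\]
\end{lemma}

\begin{proof}
By (\ref{energy}) we may assume that $r\le r_*$. Fix a chart and put $v=u+\eta\,(u(\cdot+h)-u)$. By (\ref{shift}), the set $(B\cap\Omega)+h$ lies in $\Omega\setminus\Omega_r$. So periodicity, $W\ge0$, (\ref{shell}) and (\ref{glue}) give
\[
\int_\Omega W_\e(\nabla v)\le\int_\Omega W_\e(\nabla u)-\int_{B\cap\Omega_r}W_\e(\nabla u)+Cr .
\]
Since $J_\e(u)\le J_\e(v)+\e$, it follows from (\ref{Lambda}) that
\[
\kappa_1\int_{B\cap\Omega_r}|\Pi\nabla u|^p\le C\Lambda r+\|g\|_{L^{p'}(\partial\Omega)}\|v-u\|_{L^p(\partial\Omega)}.
\]
Let $\Sigma=\partial\Omega\cap\{\eta>0\}$. Since $\varrho(x+th)\ge\varrho(x)+3Lrt$, the map $(x,t)\mapsto x+th$ is one-to-one from $\Sigma\times(0,1)$ into $\Omega_{Cr}$, with Jacobian at least $cr$. Therefore
\[
\|v-u\|^p_{L^p(\partial\Omega)}\le|h|^p\int_0^1\!\!\int_\Sigma|\nabla u(x+th)|^p\,dS\,dt\le Cr^{p-1}\int_{\Omega_{Cr}}|\nabla u|^p .
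\]
We conclude by summing over the charts.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-N}]
The number $M=\sup_{r\ge\e}\E(r)$ is finite. Since $\Pi$ is the identity, Lemma \ref{lem-N} gives $M\le C\Lambda+CM^{1/p}$, so $M\le C\Lambda$. With $\Lambda=1$ this is (\ref{est-N}). If $W$ is convex, $u$ is a minimizer and $\|F\|_{L^q}\le1$, Theorem \ref{thm-CZ} gives $\Lambda\le C\Lambda^{1/p}$, and again $M\le C$.
\end{proof}

For the traction problem we need a Korn inequality on boundary layers.

\begin{lemma}\label{lem-Korn}
Let $w\in H^1(\Omega;\R^d)$, let $e=(\nabla w+\nabla w^T)/2$, and let $r>0$. Then
\[
\frac1r\int_{\Omega_r}|\nabla w|^2\le CL_rM,\qquad\text{where }M=\|w\|^2_{H^1(\Omega)}+\sup_{T\ge r}\frac1T\int_{\Omega_T}|e|^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $r$ is small. Since $\frac1T\int_{\Omega_T}|w|^2\le C\|w\|_{H^1}^2$, we may multiply $w$ by a cut-off and assume that $\Omega=\{x_d>\psi(x')\}$. We use the variables $x'$ and $t=x_d-\psi(x')$. After changing $r$ by a constant factor, it suffices to treat the layer $0<t<r$.

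The rotation $\omega_{ij}=\frac12(\partial_jw_i-\partial_iw_j)$ satisfies $\partial_d\omega_{ij}=\partial_je_{id}-\partial_ie_{jd}$. Since $\nabla\psi$ does not depend on $t$, in the new variables this reads
\begin{equation}\label{K-1}
\partial_t\Theta=\dv_{x'}E,\qquad\text{where }|\Theta-\omega|+|E|\le C|e| .
\end{equation}
Let $r\le T\le1$. By Korn's inequality, on each cylinder $\{|x'-x_0'|<2T,\ 0<t<T\}$ the $L^2$ distance from $\Theta$ to the constants is at most $C$ times the $L^2$ norm of $e$. Hence $\int_0^T\|\Theta(\cdot+y',t)-\Theta(\cdot,t)\|_{L^2}^2\,dt\le CTM$ for $|y'|\le T$. Averaging in $y'$ and applying Plancherel's theorem in $x'$, we get
\begin{equation}\label{K-2}
\frac1T\int_0^T\!\!\int_{|k|\ge1/T}|\widehat\Theta(k,t)|^2\,dk\,dt\le CM .
\end{equation}
For $|k|\le2/T$ and $t,t'\in(0,T)$, (\ref{K-1}) gives
\[
|\widehat\Theta(k,t)-\widehat\Theta(k,t')|^2\le\frac CT\int_0^T|\widehat E(k,\tau)|^2\,d\tau .
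\]
Together with (\ref{K-2}) this yields
\begin{equation}\label{K-3}
\int_{1/T\le|k|\le2/T}|\widehat\Theta(k,t)|^2\,dk\le CM\quad\text{for }0<t<T .
\end{equation}
The same argument with $T=1$ bounds the integral over $|k|\le2$, because $\|\Theta\|_{L^2}^2\le CM$. We add this bound, (\ref{K-2}) with $T=r$, and (\ref{K-3}) for the at most $CL_r$ values $T=2^jr\le1$. This gives $\frac1r\int_0^r\|\Theta(\cdot,t)\|_{L^2}^2\,dt\le CL_rM$, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-T}]
Here $\Lambda=1$. Let $M=1+\sup_{T\ge r}\E(T)$. Lemmas \ref{lem-N} and \ref{lem-Korn}, applied at each scale $T\ge r$, give $M\le C+C\|g\|_{L^2}(L_rM)^{1/2}$. Thus $M\le C(1+L_r\|g\|^2_{L^2})$. One more use of Lemma \ref{lem-Korn} gives
\[
\frac1r\int_{\Omega_r}|\nabla u|^2\le C\big(L_r+L_r^2\|g\|_{L^2}^2\big).
\]
Undoing the normalization, we obtain (\ref{est-T}).
\end{proof}

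\section{Counterexamples}

In this section we prove Theorem \ref{thm-E}. The first example is modelled on a construction of Iwaniec, Verchota and Vogel \cite{IVV}. They found a map into $\mathbb C^2$ whose gradient is controlled by the sum of two Jacobians and which is constant on a half-plane.

\begin{proof}[\bf Proof of Theorem \ref{thm-E}(a)]
In polar coordinates $(\rho,\theta)$, let $\Omega=\{1<\rho<2\}$ and $t=\rho-1$. Choose $\psi\in C_0^\infty(\frac12,2)$ with $\sum_{j\in\Z}\psi(2^jt)^2=1$ for $t>0$. Define $u=(u_1,u_2):\Omega\to\mathbb C^2=\R^4$ by
\[
u_k=\sum_{\substack{j\ge0\\ j\equiv k\ (\mathrm{mod}\ 2)}}b_j(t)e^{i2^j\theta},\qquad b_j(t)=2^{-j/2}t^{\alpha/2}\psi(2^jt).
\]
In each sum the terms have disjoint supports, on which $2^j\approx1/t$. Thus $|u|\le Ct^{(1+\alpha)/2}$ and $|\nabla u|^2\le Ct^{\alpha-1}$. So $u\in H^1(\Omega)$, and its trace is zero on $\rho=1$ and smooth on $\rho=2$.

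Let $N(\nabla u)=\det\nabla u_1+\det\nabla u_2$, so that $N(\xi)\le\frac12|\xi|^2$. The Jacobian of $b(\rho)e^{in\theta}$ is $nbb'/\rho$. Hence
\[
N(\nabla u)=\frac1{2\rho}\frac d{dt}\sum_j2^jb_j^2=\frac\alpha{2\rho}t^{\alpha-1}\ge\kappa_1|\nabla u|^2
\]
for some $\kappa_1\in(0,1)$. The function $W(\xi)=\max\{N(\xi),\kappa_1|\xi|^2\}$ is polyconvex. Since $N$ is a null Lagrangian, every $v$ with the same trace as $u$ satisfies
\[
\int_\Omega W(\nabla v)\ge\int_\Omega N(\nabla v)=\int_\Omega N(\nabla u)=\int_\Omega W(\nabla u).
\]
So $u$ is a minimizer, and $\int_{\Omega_r}|\nabla u|^2\ge2\int_{\Omega_r}N(\nabla u)\ge cr^\alpha$.
\end{proof}

The second example starts from the classical opening mode at the tip of a crack \cite{Williams}. Its strain vanishes on the faces of the crack, but its rotation does not. We open the crack to a small positive angle and compensate by a small change of the integrand.

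\begin{proof}[\bf Proof of Theorem \ref{thm-E}(b)]
\emph{Step 1: the fields.} For small $\gamma>0$ let $\Omega=\{0<\rho<1,\ |\theta|<\pi-\gamma\}$. Fix a smooth odd function $\chi$ with $\chi=1$ on $[\frac14,\infty)$. Put $\Theta=\theta+\gamma\chi(\theta)$, $\mathsf c=\cos(\Theta/2)$, $\mathsf s=\sin(\Theta/2)$, and
\[
\Phi=\mathsf c^3,\qquad X=\tfrac32\mathsf c(1+\mathsf s^2),\qquad Y=-\tfrac32\Theta'\,\mathsf s(1+\mathsf s^2).
\]
Let $u_*=\rho^{1/2}(Xe_\rho+Ye_\theta)$, and let $\sigma$ be the symmetric divergence-free field with Airy function $\rho^{3/2}\Phi$. Then $\Pi\nabla u_*=\rho^{-1/2}E(\theta)$ and $\sigma=\rho^{-1/2}S(\theta)$. The $(\rho\rho,\theta\theta,\rho\theta)$ components are
\[
E=\big(\tfrac12X,\ X+Y',\ \tfrac12X'-\tfrac14Y\big),\qquad
S=\big(\tfrac32\Phi+\Phi'',\ \tfrac34\Phi,\ -\tfrac12\Phi'\big).
\]
On any interval where $\Theta'=1$, substitution gives
\begin{equation}\label{ex-1}
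E=S=\tfrac34\mathsf c\,\big(1+\mathsf s^2,\ \mathsf c^2,\ \mathsf c\mathsf s\big).
\end{equation}
Thus $\sigma$ vanishes on the two sides of $\Omega$. Also $R=S-E$ is supported in $|\theta|\le\frac14$, and $\|R\|_{C^2}\le C\gamma$.

If a symmetric matrix $T(\theta)$ has polar components $(T_1,T_2,T_3)$, then $T'$ has components $(T_1'-2T_3,\ T_2'+2T_3,\ T_3'+T_1-T_2)$. Hence
\begin{align*}
E'&=\big(\tfrac12(Y-X'),\ 2X'+Y''-\tfrac12Y,\ \tfrac12X''-\tfrac12X-\tfrac54Y'\big),\\
S'&=\big(\Phi'''+\tfrac52\Phi',\ -\tfrac14\Phi',\ \tfrac12\Phi''+\tfrac34\Phi\big).
\end{align*}
Expanding the inner products, in which the third components count twice, we find
\[
S\cdot E'-E\cdot S'=Z''+Z,\qquad Z=\tfrac34\Phi Y-\tfrac12\Phi'X .
\]
Our choice of $\Phi,X,Y$ gives $Z=0$. Therefore
\begin{equation}\label{ex-2}
R\cdot E'=E\cdot R' .
\end{equation}

\emph{Step 2: the integrand.} The ray through a symmetric matrix $e$ of positive trace is determined by $\Gamma(e)=(e_{11}-e_{22}+2ie_{12})/\operatorname{tr}e$. Wherever (\ref{ex-1}) holds, we have $\operatorname{tr}E=\frac32\mathsf c$ and $\Gamma(E)=i\mathsf s\exp(2i\theta-i\Theta/2)$. For $\gamma=0$ and $|\theta|\le\frac12$ this is the regular embedded arc $i\sin(\theta/2)\exp(3i\theta/2)$.

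Let $N(\theta)$ be a smooth unit normal to $E$ and $E'$ in the three-dimensional space of symmetric matrices. There is $n_0>0$ such that, for all small $\gamma$, the map
\[
(t,\theta,n)\mapsto t\big(E(\theta)+nN(\theta)\big),\qquad t>0,\quad|\theta|<\tfrac12,\quad|n|<n_0,
\]
is a diffeomorphism onto an open cone, with bounds independent of $\gamma$. Take $\zeta\in C_0^\infty(-n_0,n_0)$ equal to $1$ near $0$. Define
\[
P=t^2\zeta(n)\big\{\tfrac12R\cdot E+n\,R\cdot N\big\}
\]
in this cone, and $P=0$ elsewhere. Then $P$ is positively homogeneous of degree two and $|D^2P|\le C\gamma$. At $t=1$, $n=0$ we have $\partial_tP=R\cdot E$ and $\partial_nP=R\cdot N$, and $\partial_\theta P=R\cdot E'$ by (\ref{ex-2}). Hence $DP(E(\theta))=R(\theta)$ for $|\theta|<\frac12$.

This identity also holds for $\frac12\le|\theta|<\pi-\gamma$, where both sides vanish. Indeed, there $|\Gamma(E)|=|\mathsf s|\ge\sin\frac14$, while $|\Gamma|<\sin\frac14$ on the support of $P$ if $n_0$ and $\gamma$ are small.

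Fix $\gamma$ so small that $W(\xi)=\frac12|\Pi\xi|^2+P(\Pi\xi)$ is uniformly convex in $\Pi\xi$. By homogeneity, $DW(\nabla u_*)=\sigma$. Since $|\sigma|\le C\rho^{-1/2}$, integration by parts produces no term at the vertex. So $u_*$ minimizes the traction problem whose datum $g$ is the traction of $\sigma$. This $g$ is bounded on the arc and zero on the sides. As $|\partial_\rho u_*|\ge c\rho^{-1/2}$,
\[
\frac1r\int_{\Omega_r}|\nabla u_*|^2\ge c\int_r^1\frac{d\rho}\rho\ge cL_r .
\]
Subtracting a rigid displacement does not affect this bound for small $r$.

\emph{Step 3: the power of the logarithm.} Let $\lambda=\frac12-\nu$ with $\nu>0$ small. We look for a solution $u_\lambda=\rho^\lambda w(\theta)$. Its stress is $\rho^{\lambda-1}T(\theta)$, where $T=DW(\lambda w\otimes e_\rho+w'\otimes e_\theta)$, and the equation is $(Te_\theta)'=-\lambda Te_\rho$. The map $w'\mapsto Te_\theta$ is Lipschitz and strongly monotone. So we have a first-order system for $(w,Te_\theta)$, globally Lipschitz in the unknowns and locally Lipschitz in $\lambda$.

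Take the same values at $\theta=0$ as for $u_*$. By Gronwall's inequality, $(w,Te_\theta)$ differs from the corresponding pair for $u_*$ by $O(\nu)$. Hence $|\nabla u_\lambda|\ge c\rho^{\lambda-1}$. The traction $g_\lambda$ of $u_\lambda$ is bounded on the arc, and $|g_\lambda|\le C\nu\rho^{-1/2-\nu}$ on the sides.

Given a small $r$, choose $\nu$ with $r^{2\nu}=\nu$, and put $k=\log(1/r)=\frac1{2\nu}\log\frac1\nu$. Then
\[
\frac1r\int_{\Omega_r}|\nabla u_\lambda|^2\ge c\int_r^1\rho^{-1-2\nu}\,d\rho\ge c\nu^{-2}.
\]
Let $g=g_\lambda1_{\{\rho>r\}}+\phi$, where $\phi\in\mathcal R$ is chosen so that $g\perp\mathcal R$ on $\partial\Omega$. Since $g_\lambda\perp\mathcal R$, we have $|\phi|\le C\int_{\partial\Omega\cap\{\rho<r\}}|g_\lambda|$. Consequently,
\[
\|g\|^2_{L^2}\le C+C\nu r^{-2\nu}\le C,\qquad
\|g-g_\lambda\|_{L^{k'}}\le C\nu r^{\frac12-\nu-\frac1k}\le C(\nu r)^{1/2}.
\]
Let $u\perp\mathcal R$ be the minimizer with datum $g$. Subtract from $u_\lambda$ its projection onto $\mathcal R$, which is bounded independently of $r$. In the plane the trace operator $H^1(\Omega)\to L^k(\partial\Omega)$ has norm at most $C\sqrt k$. Uniform convexity and Korn's inequality therefore give
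\[
\frac1r\int_\Omega|\nabla(u-u_\lambda)|^2\le Ck\nu\le C\log(1/\nu).
\]
It follows that $\{\frac1r\int_{\Omega_r}|\nabla u|^2\}^{1/2}\ge c/\nu\ge cL_r/\log L_r$. By the homogeneity of $W$ we may divide $u$ and $g$ by a constant so that $\|g\|_{L^2(\partial\Omega)}\le1$.
\end{proof}

\end{document}
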